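\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\med}{med}
\allowdisplaybreaks

\begin{document}

\title{Strong limit theorems for step-reinforced random walks\\ with arbitrary step distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the almost sure growth of the positively step-reinforced random walk $\hat S$ without moment assumptions. For every step distribution, every reinforcement parameter $p\in(0,1)$ and every sequence with $c_n/n^p\to\infty$, we compute $\limsup|\hat S(n)-\med\hat S(n)|/c_n$ from two explicit series. Whenever this number is finite, the walk satisfies a strong invariance principle with error $o(c_n)$. This implication is false for ordinary random walks. We deduce that a law of the iterated logarithm holds for some norming if and only if $p\le1/2$ and the steps are in the domain of partial attraction of the normal law. We also prove that the Kesten--Erickson trichotomy for steps without a mean is preserved by positive reinforcement, while negative reinforcement always produces oscillation. The growth results extend to negative reinforcement under a mild regularity condition on $c_n$.
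\end{abstract}

\section{Introduction}

Let $X,X_1,X_2,\dots$ be i.i.d.\ real random variables. We assume throughout that $X$ is not a.s.\ constant. Fix $p\in(0,1)$. For $n\ge2$ let $\varepsilon_n$ be Bernoulli with parameter $p$ and let $U_n$ be uniform on $\{1,\dots,n-1\}$, all variables being independent. Put $\varepsilon_1=0$ and define
\[
(\hat X_n,\check X_n)=
\begin{cases}
(X_n,X_n),&\varepsilon_n=0,\\
(\hat X_{U_n},-\check X_{U_n}),&\varepsilon_n=1.
\end{cases}
\]
The sums $\hat S(n)=\sum_{k\le n}\hat X_k$ and $\check S(n)=\sum_{k\le n}\check X_k$ are the positively and the negatively step-reinforced random walks. We write $S(n)=\sum_{k\le n}X_k$ for the ordinary walk, which corresponds to $p=0$. The first algorithm is due to Simon \cite{Simon} and the second to Bertoin \cite{BerC}. For Rademacher steps they give the elephant random walk \cite{ST}.

When $\E X^2<\infty$, functional central limit theorems were proved in \cite{BerU,BR}. Limit theorems for stable steps, and for steps attracted to a stable law, are in \cite{Bus,BerS}. The basic almost sure results are due to Hu and Zhang \cite{HZ}. They proved that if $\E|X|<\infty$, then
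\begin{equation}\label{slln}
\frac{\hat S(n)}n\to\E X\quad\text{and}\quad\frac{\check S(n)}n\to\frac{1-p}{1+p}\,\E X\qquad\text{a.s.}
\end{equation}
Assuming $\E X^2<\infty$, they also obtained strong invariance principles and laws of the iterated logarithm for $\check S$, and for $\hat S$ when $p\le1/2$. The elephant random walk had been treated in \cite{CGS}. Laws of Marcinkiewicz--Zygmund type, under a moment of order between one and two, were added by Qin \cite{Qin} and by Aguech et al.\ \cite{Ag}. Upper bounds on transition probabilities are known without moment assumptions \cite{PQ}.

For the ordinary walk the almost sure theory goes well beyond moment conditions. It includes Feller's test \cite{Fel}, the trichotomy of Kesten \cite{K70} and Erickson \cite{Er}, Kesten's description of the laws that admit a law of the iterated logarithm \cite{K72}, and the general laws of Klass \cite{Kl} and of Einmahl and Li \cite{EL}. The aim of this paper is to build such a theory for reinforced walks.

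Write $\med$ for any median, and
\[
H(x)=\E\big(X^2I(|X|\le x)\big),\qquad \mu(x)=\E\big(XI(|X|\le x)\big).
\]
For a nondecreasing sequence $t_n\ge0$ and a positive sequence $u_n\to\infty$, define
\begin{equation}\label{Lam}
\Lambda(t_n,u_n)=\inf\Big\{x>0:\ \sum_{i\ge0}\ \sup_{n:\,2^i\le t_n<2^{i+1}}\exp\Big(-\frac{x^2u_n^2}{2t_n}\Big)<\infty\Big\},
\end{equation}
where $\sup\emptyset=0$ and $\inf\emptyset=\infty$. In our main result the norming sequence need not even be monotone.

\begin{thm}\label{T1}
Let $\{c_n\}$ be any positive sequence with $c_n/n^p\to\infty$. Put
\[
b_n=n^p\min_{k\ge n}\frac{c_k}{k^p},\qquad
s_n^2=\sum_{k=1}^nk^{-2p}\big(H(b_k)-\mu(b_k)^2\big),\qquad
\lambda=\Lambda(s_n^2,n^{-p}c_n).
\]
\begin{enumerate}
\item[(i)] Suppose that
\begin{equation}\label{tail}
\sum_{n=1}^\infty\PP(|X|>b_n)<\infty
\end{equation}
and $\lambda<\infty$. Then, on an extension of the probability space, there is a standard Brownian motion $W$ such that
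\begin{equation}\label{sip}
\hat S(n)-\med\hat S(n)-n^pW(s_n^2)=o(b_n)\quad\text{a.s.}
\end{equation}
The set of limit points of $(\hat S(n)-\med\hat S(n))/c_n$ is a.s.\ $[-\lambda,\lambda]$.
\item[(ii)] If \eqref{tail} fails or $\lambda=\infty$, then $\limsup|\hat S(n)-x_n|/c_n=\infty$ a.s.\ for every real sequence $\{x_n\}$.
\end{enumerate}
\end{thm}

The assumption $c_n/n^p\to\infty$ excludes no deterministic limit law. Without it, the variable $\limsup|\hat S(n)-x_n|/c_n$ is never a finite constant (Lemma \ref{Lfirst}). For negative reinforcement we need some regularity. The condition below holds for all $p$ if $c_n/\sqrt n$ is nondecreasing.

\begin{thm}\label{T2}
Let $p\in[0,1)$, and let $\{c_n\}$ be a positive sequence such that $c_n/n^\gamma$ is nondecreasing for some $\gamma>p/2$. Put
\[
b_n=c_n,\qquad s_n^2=\sum_{k=1}^nk^{2p}\Big(H(b_k)-\Big(\frac{1-p}{1+p}\Big)^2\mu(b_k)^2\Big),\qquad\lambda=\Lambda(s_n^2,n^pc_n).
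\]
Then (i) and (ii) of Theorem \ref{T1} hold for $\check S$, with $n^{-p}W(s_n^2)$ in place of $n^pW(s_n^2)$.
\end{thm}

\begin{rem}\label{R1}
Take $c_n=\sqrt{n\log\log n}$ for $\check S$, and for $\hat S$ when $p<1/2$. Take $c_n=\sqrt{n\log n\log\log\log n}$ for $\hat S$ when $p=1/2$. If $\E X^2<\infty$, then $0<\lambda<\infty$, and we recover the almost sure approximations and the laws of the iterated logarithm of \cite{HZ}. If $\E X^2=\infty$, then $\lambda=\infty$, by Theorem \ref{TB}(i) and the law of the iterated logarithm for $W$. So the second moment assumption of \cite{HZ} is necessary. The case $p=0$ of Theorem \ref{T2} is close to results of \cite{EL,Ein}, and is included for the next comparison.
\end{rem}

\begin{cor}\label{C1}
Suppose that $\E X^2=\infty$, and let $\alpha=\limsup|S(n)-\med S(n)|/c_n\in[0,\infty]$. If $p<1/2$ and $c_n/n^p\uparrow\infty$, then
\[
\limsup_{n\to\infty}\frac{|\hat S(n)-\med\hat S(n)|}{c_n}=\frac\alpha{\sqrt{1-2p}}\quad\text{a.s.}
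\]
If $\{c_n\}$ is as in Theorem \ref{T2}, the same holds for $\check S$ with the constant $\alpha/\sqrt{1+2p}$.
\end{cor}

Thus the two-sided laws known for i.i.d.\ sums with regular norming carry over. The next two examples show that irregular norming and the critical parameter behave differently. In particular, Theorem \ref{T1} says that an almost sure bound forces Brownian behaviour, and this is an effect of the reinforcement.

\begin{exam}
Let $q_i=2^{-2^i}$ and $\PP(X=q_i^{-2})=\PP(X=-q_i^{-2})=q_i/2$ for $i\ge1$, with the remaining mass at $0$. Put $N_0=0$, $N_i=\lfloor1/(iq_i)\rfloor$, and $c_n=q_i^{-2}$ for $N_{i-1}<n\le N_i$. Up to time $N_i$, the steps of modulus below $q_i^{-2}$ contribute at most $q_i^{-2}/i$. By the Borel--Cantelli lemmas, for large $i$ there is no larger step up to time $N_i$ and at most one step $\pm q_i^{-2}$, and each sign occurs for infinitely many $i$. So the limit points of $S(n)/c_n$ are exactly $-1,0,1$. For every $p>0$ we have $b_n<q_i^{-2}$ when $n<N_i$. Hence \eqref{tail} fails and $\limsup|\hat S(n)|/c_n=\infty$, although $\sum\PP(|X|>c_n)<\infty$.
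\end{exam}

\begin{exam}
Let $p=1/2$ and $\PP(|X|>x)\sim x^{-2}(\log x)^{\beta-1}$ with $\beta>0$. Then $H(x)\sim2(\log x)^\beta/\beta$, and Theorem \ref{T1} gives
\[
\limsup_{n\to\infty}\frac{\hat S(n)-\med\hat S(n)}{\sqrt{2n(\log n)^{\beta+1}\log\log\log n}}=\Big(\frac{2^{1-\beta}}{\beta(\beta+1)}\Big)^{1/2}\quad\text{a.s.}
\]
\end{exam}

Call a positive sequence $\{c_n\}$ an \emph{exact norming} for $\hat S$ if $\limsup|\hat S(n)-\med\hat S(n)|/c_n=1$ a.s., and likewise for the other walks. By the work of Rogozin \cite{Ro}, Heyde \cite{He} and Kesten \cite{K72}, the ordinary walk has an increasing exact norming if and only if $X$ is in the domain of partial attraction of the normal law, that is,
\begin{equation}\label{dpa}
\liminf_{x\to\infty}\frac{x^2\PP(|X|>x)}{H(x)}=0.
\end{equation}

\begin{thm}\label{T3}
The walk $\hat S$ has an exact norming if and only if $p\le1/2$ and \eqref{dpa} holds. The walk $\check S$ has an exact norming in the class of Theorem \ref{T2} if and only if \eqref{dpa} holds.
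\end{thm}

We turn to one-sided behaviour. The strong law \eqref{slln} leaves two cases open, namely $\E|X|=\infty$ and $\E X=0$. Erickson's integrals \cite{Er} can be written as
\[
I_\pm=\E\Big(\frac{X^\pm}{g_\mp(X^\pm)}\Big),\qquad g_\pm(x)=1+\E\min(X^\pm,x).
\]

\begin{thm}\label{T4}
Suppose that $\E|X|=\infty$. Then the following hold a.s.\ for every $p\in(0,1)$.
\begin{enumerate}
\item[(i)] If $I_+<\infty$, then $\hat S(n)/n\to-\infty$. If $I_-<\infty$, then $\hat S(n)/n\to+\infty$. If $I_+=I_-=\infty$, then $\limsup\hat S(n)/n=+\infty$ and $\liminf\hat S(n)/n=-\infty$.
\item[(ii)] In all cases, $\limsup\check S(n)/n=+\infty$ and $\liminf\check S(n)/n=-\infty$.
\end{enumerate}
\end{thm}

Part (ii) applies even when $X>0$. So the second limit in \eqref{slln} does not extend to $\E X=+\infty$.

\begin{thm}\label{T5}
Suppose that $\E X=0$. If $p>1/2$ and $\E|X|^{1/p}<\infty$, then $\hat S(n)/n^p$ converges a.s.\ to a finite limit. In every other case,
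\[
\limsup_{n\to\infty}\hat S(n)/n^p=+\infty\quad\text{and}\quad\liminf_{n\to\infty}\hat S(n)/n^p=-\infty\qquad\text{a.s.}
\]
\end{thm}

Convergence under stronger moment assumptions goes back to \cite{BerS,BerU}. The main content of Theorem \ref{T5} is the oscillation.

From \cite{HZ} we take the martingale and the idea of truncating each value at the time it is first drawn. We also use the cluster representation of K\"ursten \cite{Ku} and Bertoin \cite{BerS,BerC}, and the classical passage from \eqref{tail} to truncated moments \cite{Fel,EL}. The new difficulty is that, without a second moment, the quadratic variation need not satisfy a law of large numbers, because one large value and its copies can dominate it. We therefore truncate a second time, at a level read off from the moment series. The values between the two levels contribute $o(b_n)$. For the remaining values we show that the Skorohod clock is close enough to $s_n^2$. This comparison does not require $\lambda<\infty$, so it gives both parts of Theorem \ref{T1}.

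Section \ref{S2} states the general results on Brownian motion and martingales that we need, and Section \ref{S3} proves them. The results above are proved in Section \ref{S4}.

\section{An invariance principle for martingale difference sequences}\label{S2}

Below, $W$ is a standard Brownian motion. We begin with a version of Kolmogorov's test, which explains the definition \eqref{Lam}.

\begin{thm}\label{TB}
Let $\lambda=\Lambda(t_n,u_n)$.
\begin{enumerate}
\item[(i)] If $\lambda<\infty$, then a.s.\ $\limsup u_n^{-1}\max_{s\le t_n}|W(s)|\le\lambda$, and the set of limit points of $W(t_n)/u_n$ is $[-\lambda,\lambda]$.
\item[(ii)] If $\lambda=\infty$, then for every real sequence $\{x_n\}$,
\[
\limsup_{n\to\infty}u_n^{-1}\min_{t_n/2\le s\le2t_n}|W(s)-x_n|=\infty\quad\text{a.s.}
\]
\end{enumerate}
\end{thm}

Now fix nondecreasing sequences $t_n\ge0$ and $d_n\to\infty$ with $d_1=1$. For $m\ge0$ put
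\[
n_m=\max\{n:d_n\le2^m\}.
\]
A sequence is $o(d_n)$ if and only if its maximal modulus over $n\le n_m$ is $o(2^m)$. Let $\LL$ be the class of positive deterministic sequences $\{\rho_m\}$ with $\sum\rho_m^q<\infty$ for some $q>0$. It is closed under sums and positive powers.

We call a random sequence $\{R_n\}$ \emph{negligible} if for every $\eta>0$ there is $\rho\in\LL$ such that, almost surely,
\begin{equation}\label{neg}
\max_{n\le n_m}|R_n|\le\eta\,t_{n_m}+\rho_m4^m\quad\text{for all large }m.
\end{equation}
Negligible sequences form a vector space containing all a.s.\ bounded sequences. If for every $\eta>0$ we can bound $|R_n|$ by $\eta t_n$ plus a negligible sequence, then $\{R_n\}$ is negligible. We shall use the condition
\begin{equation}\label{K}
\sum_{m\ge0}\exp(-K4^m/t_{n_m})<\infty\quad\text{for some }K>0.
\end{equation}

\begin{thm}\label{TC}
Let $T_n\ge0$ be random variables, defined on the same space as $W$, such that $T_n-t_n$ is negligible.
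\begin{enumerate}
\item[(i)] If \eqref{K} holds, then $W(T_n)-W(t_n)=o(d_n)$ and $W(t_n)=O(d_n)$ a.s.
\item[(ii)] If \eqref{K} fails, then $\limsup2^{-m}|W(T_{n_m})-x_m|=\infty$ a.s.\ for every real sequence $\{x_m\}$.
\item[(iii)] If $d_n=\min_{k\ge n}u_k$, then \eqref{K} is equivalent to $\Lambda(t_n,u_n)<\infty$.
\end{enumerate}
\end{thm}

\begin{thm}\label{TM}
Let $\{Y_n,\F_n\}$ be a martingale difference sequence such that
\begin{enumerate}
\item[(i)] for some $\delta\in\LL$, $|Y_n|\le\delta_m2^m$ whenever $n\le n_m$;
\item[(ii)] $\sum_{k\le n}\E(Y_k^2|\F_{k-1})-t_n$ is negligible.
\end{enumerate}
Then, on an extension of the probability space, there are a Brownian motion $W$ and variables $T_n\ge0$ such that $\sum_{k\le n}Y_k=W(T_n)$ and $T_n-t_n$ is negligible.
\end{thm}

\begin{rem}
In the corresponding Theorem 2.1 of \cite{HZ}, the quadratic variation is a.s.\ asymptotic to $t_n$ and the error is $o(\sqrt{t_n\log\log t_n})$. Here the ratio of the two clocks need not converge, and $d_n$ may be much smaller than $\sqrt{t_n\log\log t_n}$ along subsequences.
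\end{rem}

\section{Proofs of Theorems \ref{TB}--\ref{TM}}\label{S3}

The letters $c$ and $C$ denote positive constants that may change from line to line.

\begin{proof}[Proof of Theorem \ref{TB}]
If $t_n$ is bounded, then $\lambda=0$ and the claim is clear. Assume that $t_n\to\infty$. In each nonempty block $\{n:2^i\le t_n<2^{i+1}\}$ choose $n(i)$ minimizing $u_n^2/t_n$.

(i) Let $x>\lambda$ and $\eta>0$. Split each block into a bounded number of classes on which $t_n$ varies by a factor at most $1+\eta$. In each class take the index with the smallest $u_n$, and use
\[
\PP\Big(\max_{s\le(1+\eta)t_n}|W(s)|>x\sqrt{1+\eta}\,u_n\Big)\le2\exp\Big(-\frac{x^2u_n^2}{2t_n}\Big).
\]
The Borel--Cantelli lemma gives the upper bound.

Next let $0\le x<y<\lambda$. Take an integer $L\ge2$ so large that $y^2<(1-\eta)\lambda^2$, where now $\eta=2^{1-L}$. Since $\lambda<\infty$, we have $u_n^2/t_n\to\infty$. Hence, for $n=n(i)$ and large $i$,
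\[
\PP\big(xu_n\le W(t_n)-W(\eta t_n)\le yu_n\big)\ge\exp\Big(-\frac{y^2u_n^2}{2(1-\eta)t_n}\Big).
\]
The sum diverges along some residue class of $i$ modulo $L$. Along this class the events are independent, so infinitely many occur. The upper bound and scaling give $\limsup|W(\eta t_n)|/u_n\le\lambda\sqrt\eta$. Letting $L\to\infty$ and $y\downarrow x$ shows that $x$ is a.s.\ a limit point. By symmetry so is $-x$, and the set of limit points is closed.

(ii) Fix $K>0$ and let $n=n(i)$. Condition on $W$ up to time $t_n/4$. Suppose that the increment over $[t_n/4,t_n/2]$ is at least $Ku_n+\sqrt{t_n}$ in the direction away from $x_n$, and that $|W(s)-W(t_n/2)|\le\sqrt{t_n}$ on $[t_n/2,2t_n]$. Then $|W(s)-x_n|\ge Ku_n$ on that interval. The conditional probability of this is at least $c\exp(-8K^2u_n^2/t_n)$. These bounds have a divergent sum along some residue class of $i$ modulo $4$, and along it the intervals $[t_n/4,2t_n]$ are disjoint. The conditional Borel--Cantelli lemma finishes the proof.
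\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
(i) The bound $\max_{s\le t_{n_m}}|W(s)|=O(2^m)$ follows from \eqref{K} and the Borel--Cantelli lemma. Let $h_m$ be the right side of \eqref{neg} for $T_n-t_n$. Any two points of $[0,t_{n_m}+h_m]$ at distance at most $h_m$ lie in one of at most $2+1/\eta$ intervals $[ih_m,(i+2)h_m]$. The probability that $W$ oscillates by more than $x2^m$ on one of them is at most
\[
C_\eta\exp\Big(-\frac{x^24^m}{16h_m}\Big)\le C_\eta\exp\Big(-\frac{x^24^m}{32\eta t_{n_m}}\Big)+C_\eta\exp\Big(-\frac{x^2}{32\rho_m}\Big).
\]
This is summable for $x^2=32K\eta$, and $\eta$ is arbitrary.

For the other parts we note that, for any infinite set $\mathcal M$ of indices,
\begin{equation}\label{geo}
\Lambda\big((t_{n_m},2^m)_{m\in\mathcal M}\big)<\infty\quad\Longrightarrow\quad\sum_{m\in\mathcal M}\exp(-K4^m/t_{n_m})<\infty\ \text{ for some }K.
\end{equation}
Indeed, let $m$ be the first index of the $i$th block, and put $\pi_i=\exp(-K4^m/(2t_{n_m}))$. The block contributes at most $\sum_{l\ge0}\pi_i^{4^l}\le\pi_i/(1-\pi_i)$, and $\sum\pi_i<\infty$ for large $K$. The indices with $t_{n_m}<1$ contribute a finite amount.

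(ii) Take $\eta=1/4$ in \eqref{neg}, and let $\mathcal M=\{m:t_{n_m}>\rho_m4^{m+1}\}$. The terms of \eqref{K} outside $\mathcal M$ are summable. So the sum over $\mathcal M$ diverges for every $K$, and $\Lambda=\infty$ in \eqref{geo}. For large $m\in\mathcal M$ we have $t_{n_m}/2\le T_{n_m}\le2t_{n_m}$. Now apply Theorem \ref{TB}(ii).

(iii) Since $d_n=\min(u_n,d_{n+1})$ and $d_{n_m}<d_{n_m+1}$, we have
\begin{equation}\label{rec}
u_{n_m}=d_{n_m}\le2^m.
\end{equation}
Hence $\Lambda(t_n,u_n)<\infty$ implies \eqref{K}, by \eqref{geo}. Conversely, \eqref{K} gives $W(t_n)=O(u_n)$ by (i), and then $\Lambda(t_n,u_n)<\infty$ by Theorem \ref{TB}(ii).
\end{proof}

\begin{lemma}\label{Lcomp}
Let $\xi_k\ge0$ be integrable and adapted to $\{\F_k\}$, and let $\bar\xi_k=\E(\xi_k|\F_{k-1})$. Denote the partial sums by $\Xi_n$ and $\bar\Xi_n$. Suppose that for some $\delta\in\LL$ and every integer $q\ge2$,
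\[
\E(\xi_k^q|\F_{k-1})\le C_q(\delta_m4^m)^{q-1}\bar\xi_k,\qquad k\le n_m.
\]
If one of $\Xi_n,\bar\Xi_n$ is bounded by $Ct_n$ plus a negligible sequence, then $\Xi_n-\bar\Xi_n$ is negligible.
\end{lemma}

\begin{proof}
Take $m$ so large that $\delta_m\le1$. Put $B=\delta_m4^m$ and $v_l=2^l\delta_m^{1/2}4^m$ for $l\ge0$. By the Burkholder--Rosenthal inequality \cite{Bur},
\[
\E\max_{n\le n_m}\Big|\sum_{k\le n}(\xi_k-\bar\xi_k)I(\bar\Xi_k\le v_l)\Big|^q\le C_q\big((Bv_l)^{q/2}+B^{q-1}v_l\big).
\]
So the maximum exceeds $\eta v_l$ with probability at most $C(2^{-l}\delta_m^{1/2})^{q/2}$. For large $q$ this is summable in $l$ and $m$. Using the least $l$ with $\bar\Xi_{n_m}\le v_l$, we get, a.s.\ for large $m$,
\[
\max_{n\le n_m}|\Xi_n-\bar\Xi_n|\le2\eta\big(\bar\Xi_{n_m}+\delta_m^{1/2}4^m\big).
\]
With $\eta=1/4$ this also gives $\bar\Xi_{n_m}\le2\Xi_{n_m}+\delta_m^{1/2}4^m$. The lemma follows under either hypothesis.
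\end{proof}

\begin{proof}[Proof of Theorem \ref{TM}]
By Lemma \ref{Lcomp}, $\sum_{k\le n}Y_k^2-t_n$ is negligible. This property depends only on the law of $\{Y_k\}$. The martingale Skorohod embedding \cite[Theorem A.1]{HH} realizes this law as $Y_k=W(T_k)-W(T_{k-1})$, where $T_k=\tau_1+\dots+\tau_k$. Here $Y_k$ and $\tau_k\ge0$ are adapted to a filtration $\{\F_k'\}$, and
\[
\E(\tau_k|\F'_{k-1})=\E(Y_k^2|\F'_{k-1}),\qquad\E(\tau_k^q|\F'_{k-1})\le C_q\E(Y_k^{2q}|\F'_{k-1}).
\]
Apply Lemma \ref{Lcomp} in this filtration, first to $Y_k^2$ and then to $\tau_k$. It follows that $T_n-t_n$ is negligible. Sampling $(W,\{T_n\})$ from its conditional law given $\{Y_k\}$ places it on an extension of the original space.
\end{proof}

\section{Proofs of main results}\label{S4}

We treat the two walks together. In the \emph{positive case}, $\tilde S=\hat S$ and $\theta=p$. In the \emph{negative case}, $\tilde S=\check S$ and $\theta=-p$, and $p=0$ is allowed. Let $\F_n$ be generated by the variables $X_k,\varepsilon_k,U_k$ with $k\le n$, and let $\G$ be generated by all the $\varepsilon_k$ and $U_k$.

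Call $k$ \emph{fresh} if $\varepsilon_k=0$. Put $J(k)=k$ if $k$ is fresh, and $J(k)=J(U_k)$ otherwise. Then $\hat X_k=X_{J(k)}$ and $\check X_k=\pm X_{J(k)}$, where $J(k)$ and the sign are $\G$-measurable. In particular each $\hat X_k$ has the law of $X$. Let $N_j(n)=\#\{k\le n:J(k)=j\}$. We have
\[
\tilde S(n)=\sum_{j\le n}\Delta_j(n)X_j,
\]
where $\Delta_j(n)=N_j(n)$ in the positive case, and $\Delta_j(n)$ is the corresponding signed count in the negative case.

Let each $Z_j$ be an integrable function of $X_j$. Put $S^Z(n)=\sum_{j\le n}\Delta_j(n)Z_j$, and denote its increments by $\tilde Z_n$. Then
\begin{equation}\label{drift}
\E(\tilde Z_{n+1}|\F_n)=\frac\theta nS^Z(n)+(1-p)\E Z_{n+1}.
\end{equation}
With $a_n=\Gamma(n)/\Gamma(n+\theta)\sim n^{-\theta}$, it follows as in \cite{HZ} that
\begin{equation}\label{mart}
M^Z_n:=a_n\big(S^Z(n)-\E S^Z(n)\big)=\sum_{k\le n}a_k\big(\tilde Z_k-\E(\tilde Z_k|\F_{k-1})\big)
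\end{equation}
is a martingale. Moreover,
\[
\sum_{k\le n}a_k^2\tilde Z_k^2=\sum_{j\le n}K_j(n)Z_j^2,\qquad\text{where }K_j(n)=\sum_{k\le n}a_k^2I(J(k)=j).
\]
For $j\le n$, put $w_j(n)=j^{-2p}$ in the positive case and $w_j(n)=n^{3p}j^{-p}$ in the negative case.

\begin{lemma}\label{Lfor}
\begin{enumerate}
\item[(i)] For $q>-1$ and $j\le n$, $\E(N_j(n)^q|\varepsilon_j=0)\le C_q(n/j)^{pq}$. Each $N_j(n)/n^p$ converges a.s. If $p>0$, the limit for $j=1$ is an unbounded random variable.
\item[(ii)] For $q\ge1$ and $j\le n$, $\|K_j(n)\|_q\le C_qw_j(n)$.
\item[(iii)] For every integer $A\ge2$, a.s.\ $\#\{k\le n:J(k)\le n/A\}\le4A^{p-1}n$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge j$, given $\F_k$, the count $N_j$ increases by one at time $k+1$ with probability $pN_j(k)/k$. Hence
\[
\E\Big(\frac{\Gamma(N_j(n)+q)}{\Gamma(N_j(n))}\,\Big|\,\varepsilon_j=0\Big)=\Gamma(1+q)\prod_{k=j}^{n-1}\Big(1+\frac{pq}k\Big),
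\]
which gives the moment bound. With $\hat a_n=\Gamma(n)/\Gamma(n+p)$, the sequence $\hat a_nN_j(n)$, $n\ge j$, is a nonnegative martingale. For $j=1$ and $p>0$ its limit has moments $\Gamma(1+q)/\Gamma(1+pq)$, so it is unbounded. This proves (i).

Part (ii) follows from (i). In the negative case $K_j(n)\le Cn^{2p}N_j(n)$, and in the positive case $K_j(n)\le C\sum_{i\ge0}(2^ij)^{-2p}N_j(2^{i+1}j)$.

For (iii), the martingale $\hat a_n\sum_{j\le i}N_j(n)$, $n\ge i$, starts at $i\hat a_i$ and has increments bounded by $\hat a_i$. By Azuma's inequality it exceeds $2i\hat a_i$ at time $Ai$ with probability at most $e^{-i/(2A)}$. So a.s.\ $\sum_{j\le i}N_j(Ai)\le3A^pi$ for large $i$. Take $i=\lceil n/A\rceil$.
\end{proof}

\begin{lemma}\label{Lros}
For $r\ge2$,
\[
\E\max_{k\le n}|M_k^Z|^r\le C_r\Big(\sum_{j\le n}w_j(n)\E Z_j^2\Big)^{r/2}+C_r\sum_{j\le n}w_j(n)^{r/2}\E|Z_j|^r.
\]
\end{lemma}

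\begin{proof}
We use Burkholder's square function inequality, and the inequality $\|\sum\E(\xi_k|\F_{k-1})\|_q\le C_q\|\sum\xi_k\|_q$ for $\xi_k\ge0$ and $q\ge1$; see \cite{Bur}. They bound the left side by $C_r\E(\sum_jK_j(n)Z_j^2)^{r/2}$. Given $\G$, the summands are independent and nonnegative. Rosenthal's inequality gives the bound
\[
C_r\E\Big(\sum_jK_j(n)\E Z_j^2\Big)^{r/2}+C_r\sum_j\E\big(K_j(n)^{r/2}\big)\E|Z_j|^r.
\]
Now use Minkowski's inequality and Lemma \ref{Lfor}(ii).
\end{proof}

\begin{lemma}\label{Lel}
Let $b_n>0$, with $b_n/n^\gamma$ nondecreasing for some $\gamma>0$.
\begin{enumerate}
\item[(i)] For any random variable $Y$, the convergence of $\sum\PP(Y>Kb_n)$ does not depend on $K>0$.
\item[(ii)] If \eqref{tail} holds, then $\nu=\min\{j:|X|\le b_j\}$ has finite mean, and
\[
\sum_nb_n^{-r}\E\big(|X|^rI(|X|\le b_n)\big)<\infty\quad\text{for all }r>1/\gamma.
\]
\end{enumerate}
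\end{lemma}

\begin{proof}
Part (i) follows from monotonicity and $b_{Ln}\ge L^\gamma b_n$. In (ii), $\E\nu=1+\sum\PP(|X|>b_n)$, and the series is at most $\E\sum_{n\ge\nu}(\nu/n)^{\gamma r}\le C\E\nu$.
\end{proof}

In the next two lemmas we work in the setting of Theorem \ref{T1}, with $\gamma=p$, or in that of Theorem \ref{T2}. Put
\[
t_n=s_n^2,\qquad u_n=n^{-\theta}c_n,\qquad d_n=n^{-\theta}b_n=\min_{k\ge n}u_k.
\]
Multiplying $X$ and $c_n$ by the same constant, we may assume that $d_1=1$. By Theorem \ref{TB} and Brownian scaling, this does not change $\lambda$. Let $A_n=\E S^Z(n)$ for $Z_j=X_jI(|X_j|\le b_j)$.

\begin{lemma}\label{Lkey}
If \eqref{tail} holds, then on an extension of the probability space
\[
a_n(\tilde S(n)-A_n)=W(T_n)+o(d_n)\quad\text{a.s.},
\]
where $W$ is a Brownian motion and $T_n-t_n$ is negligible.
\end{lemma}

\begin{proof}
\emph{Step 1: two truncations.} Let $B_m=\{j:2^{m-1}<d_j\le2^m\}$. There is $\kappa>0$ such that
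\begin{equation}\label{kap}
w_j(n)b_j^2\le4^m2^{-\kappa(m-l)}\qquad\text{for }j\in B_l,\ j\le n\le n_m.
\end{equation}
In the positive case the left side is $d_j^2$, and we take $\kappa=2$. In the negative case $d_n/n^{p+\gamma}$ is nondecreasing. So the left side is $d_j^2(n/j)^{3p}\le d_j^\kappa d_n^{2-\kappa}$ with $\kappa=2-3p/(p+\gamma)$, which is positive because $\gamma>p/2$.

Fix $r>\max(2,1/\gamma)$, and put
\begin{gather*}
\beta_m=\sum_{j\in B_m}b_j^{-r}\E\big(|X|^rI(|X|\le b_j)\big),\qquad
\delta_m=\min\big\{1,\big(\beta_m+(m+1)^{-2}\big)^{1/r}\big\},\\
\rho_m=\sum_{l\le m}2^{-\kappa(m-l)}\delta_l^2.
\end{gather*}
Lemma \ref{Lel} gives $\sum\beta_m<\infty$. Hence $\sum\rho_m^{r/2}<\infty$, by Young's inequality. For $j\in B_m$ define
\[
Z_j'=X_jI(|X_j|\le\delta_mb_j),\qquad Z_j''=X_jI(\delta_mb_j<|X_j|\le b_j).
\]
The levels $\delta_mb_j$ tend to infinity, since $b_j\ge d_j^{\gamma/(p+\gamma)}$. If $\delta_m<1$, then
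\[
\sum_{j\in B_m}b_j^{-2}\E(Z_j'')^2\le\beta_m\delta_m^{2-r}\le\delta_m^2,
\]
and if $\delta_m=1$ this sum vanishes. By \eqref{kap}, for $j\le n\le n_m$,
\begin{equation}\label{two}
w_j(n)(Z_j')^2\le\rho_m4^m,\qquad\sum_{i\le n}w_i(n)\E(Z_i'')^2\le\rho_m4^m.
\end{equation}

Lemma \ref{Lros} now gives
\[
2^{-mr}\E\max_{n\le n_m}|M_n^{Z''}|^r\le C\rho_m^{r/2}+C\sum_{l\le m}2^{-\kappa(m-l)r/2}\beta_l.
\]
The right side is summable, so $M_n^{Z''}=o(d_n)$ a.s.

By \eqref{tail}, only finitely many $j$ have $|X_j|>b_j$. Fix $j$, and apply Lemma \ref{Lros} with exponent $2$ to the deterministic values $Z_i=I(i=j)$. By \eqref{kap} the bound is $C_j4^m2^{-\kappa m}$. Also $a_n\E\Delta_j(n)$ is constant for $n\ge j$. Hence $a_n\Delta_j(n)=o(d_n)$ a.s. We conclude that
\[
a_n(\tilde S(n)-A_n)=M_n^{Z'}+o(d_n)\quad\text{a.s.}
\]
It remains to apply Theorem \ref{TM} to $M^{Z'}$. Since $a_k^2\le Cw_j(k)$ for $j\le k$, \eqref{two} gives
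\begin{equation}\label{jump}
a_k^2(\tilde Z_k')^2\le C\rho_m4^m,\qquad k\le n_m.
\end{equation}
So condition (i) of that theorem holds. The remaining steps verify condition (ii).

Write $H_k=H(b_k)$, $H_0=0$ and $\bar t_n=\sum_{k\le n}k^{-2\theta}H_k$. If $\E X^2=\infty$, then $\mu(x)^2=o(H(x))$ by the Cauchy--Schwarz inequality. Otherwise $H(x)-\mu(x)^2\to\operatorname{Var}X>0$. In both cases $t_n\le\bar t_n\le Ct_n+C$. Put
\[
Q_n=\sum_{k\le n}a_k^2(\tilde Z_k')^2=\sum_{j\le n}K_j(n)(Z_j')^2.
\]

\emph{Step 2: $\E(Q_n|\G)-\bar t_n$ is negligible.} We have
\begin{equation}\label{cond}
\E(Q_n|\G)=\sum_{k\le n}a_k^2H_{J(k)}-\sum_{j\le n}K_j(n)\E(Z_j'')^2.
\end{equation}
The last sum is nondecreasing in $n$. By \eqref{two} and Lemma \ref{Lfor}(ii), at $n=n_m$ its $L^q$ norm is at most $C_q\rho_m4^m$ for every $q\ge1$. By the Borel--Cantelli lemma it is eventually at most $\rho_m^{1/2}4^m$, so it is negligible. In the first sum we may replace $a_k^2$ by $k^{-2\theta}$ with a negligible error.

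For an integer $A\ge4$,
\[
0\le H_k-H_{J(k)}\le\big(H_k-H_{\lfloor k/A\rfloor}\big)+H_{\lfloor k/A\rfloor}I(J(k)\le k/A).
\]
The first term gives a negligible sequence, because
\[
\sum_m4^{-m}\sum_{k\le n_m}k^{-2\theta}\big(H_k-H_{\lfloor k/A\rfloor}\big)\le C\sum_k\frac{H_k-H_{\lfloor k/A\rfloor}}{b_k^2}\le C\sum_k\PP(\nu\le k<A\nu)<\infty.
\]
For the second term, Lemma \ref{Lfor}(iii) gives, a.s.\ for large $i$,
\begin{align*}
\sum_{2^i\le k<2^{i+1}}k^{-2\theta}H_{\lfloor k/A\rfloor}I(J(k)\le k/A)&\le CA^{p-1}2^{i(1-2\theta)}H_{2^{i-1}}\\
&\le CA^{p-1}\sum_{2^{i-1}\le k<2^i}k^{-2\theta}H_k,
\end{align*}
with $C$ independent of $A$. Its contribution up to time $n$ is therefore at most $CA^{p-1}\bar t_n+O(1)$. Since $A$ is arbitrary, Step 2 is complete.

\emph{Step 3: $Q_n-\bar t_n$ is negligible.} We have $\sum_{j\le n}w_j(n)H_j\le C\bar t_n$. This is immediate in the positive case. In the negative case it follows from Chebyshev's sum inequality, since $H_j$ is nondecreasing:
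\[
n^{3p}\sum_{j\le n}j^{-p}H_j\le Cn^{2p}\sum_{j\le n}H_j\le C\sum_{j\le n}j^{2p}H_j.
\]
Put $B=\rho_m4^m$ and $v_m=\bar t_{n_m}+\rho_m^{1/2}4^m$. Apply Rosenthal's inequality given $\G$, and then Minkowski's inequality, Lemma \ref{Lfor}(ii) and \eqref{two}. For $n\le n_m$ and $q\ge2$ we get
\begin{align*}
\E|Q_n-\E(Q_n|\G)|^q&\le C\Big(\sum_{j\le n}w_j(n)^2\E(Z_j')^4\Big)^{q/2}+C\sum_{j\le n}w_j(n)^q\E|Z_j'|^{2q}\\
&\le C(Bv_m)^{q/2}+CB^{q-1}v_m\le C\rho_m^{q/4}v_m^q.
\end{align*}
Fix $\eta\in(0,1)$. Partition $\{1,\dots,n_m\}$ into at most $1+1/\eta$ intervals, on each of which $\bar t_n$ varies by at most $\eta\bar t_{n_m}$. Take $q$ large and apply the Borel--Cantelli lemma. Almost surely, for large $m$, we have $|Q_n-\E(Q_n|\G)|\le\eta v_m$ at the first and the last point of each interval. Since $Q_n$ is nondecreasing, the claim follows from Step 2.

\emph{Step 4: the conditional variances.} Let $V_n=\sum_{k\le n}a_k^2\E((\tilde Z_k')^2|\F_{k-1})$. By \eqref{jump}, Step 3 and Lemma \ref{Lcomp}, $V_n-\bar t_n$ is negligible. Put $e_k=\E(\tilde Z_k'|\F_{k-1})$ and $\vartheta=(1-p)/(1-\theta)$. It remains to show that
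\begin{equation}\label{means}
\sum_{k\le n}a_k^2e_k^2-\vartheta^2\sum_{k\le n}k^{-2\theta}\mu(b_k)^2
\end{equation}
is negligible.

Suppose first that $\E|X|<\infty$. The truncation levels tend to infinity, so for each $A>0$ there is $j_0$ such that
\[
|\tilde S(n)-S^{Z'}(n)|\le\sum_{k\le n}|\hat X_k|I(|\hat X_k|>A)+\sum_{j\le j_0}N_j(n)|X_j|.
\]
Apply \eqref{slln} to $X$ and to $|X|I(|X|>A)$, and let $A\to\infty$. This gives $S^{Z'}(n)/n\to\vartheta\E X$ a.s. By \eqref{drift}, $e_k\to\vartheta\E X$. So for every $\eta>0$ the modulus of \eqref{means} is at most $\eta t_n+O(1)$.

Suppose next that $\E|X|=\infty$. Then $H_k\to\infty$ and $\mu(b_k)^2=o(H_k)$. So $\sum_{k\le n}a_k^2$ and the second sum in \eqref{means} are negligible. By the Cauchy--Schwarz inequality,
\[
e_k^2\le2A^2+2\PP(|\hat X_k|>A\,|\,\F_{k-1})\,\E((\tilde Z_k')^2|\F_{k-1}).
\]
The conditional probability tends to $\PP(|X|>A)$, by \eqref{slln} and \eqref{drift} for the steps $I(|X|>A)$. Taking $A$ large, we bound the first sum in \eqref{means} by $\eta V_n$ plus a negligible sequence, for any $\eta>0$. So it is negligible too.
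\end{proof}

\begin{lemma}\label{Lnec}
If \eqref{tail} fails, then $\sup_n|\tilde S(n)-x_n|/c_n=\infty$ a.s.\ for every real sequence $\{x_n\}$.
\end{lemma}

\begin{proof}
Let $X_j^s=X_j-X_j'$, where $\{X_j'\}$ is an independent copy of $\{X_j\}$, and let $S^s(n)=\sum_j\Delta_j(n)X_j^s$. Given $\G$, this is the difference of two independent copies of $\tilde S$. It therefore suffices to prove that
\begin{equation}\label{sym}
\sup_n|S^s(n)|/c_n=\infty\quad\text{a.s.}
\end{equation}
By Lemma \ref{Lel}(i) and the weak symmetrization inequality, $\sum\PP(|X_1^s|>Kb_j)=\infty$ for every $K$. In the negative case $c_n=b_n$ is nondecreasing, and $X_n^s=S^s(n)-S^s(n-1)$ at fresh times. So \eqref{sym} follows from the second Borel--Cantelli lemma.

In the positive case choose $k(j)\ge j$ with $c_{k(j)}=b_j(k(j)/j)^p$, and put $\xi_j=N_j(k(j))(j/k(j))^p$. Then
\begin{equation}\label{coef}
\sup_nN_j(n)/c_n\ge\xi_j/b_j.
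\end{equation}
Lemma \ref{Lfor}(i) with $q=-1/2$ gives $\PP(\varepsilon_j=0,\,\xi_j<\eta)\le C\sqrt\eta$. Fix $K$, and let $\pi_j=\PP(|X_1^s|>Kb_j/\eta)$ and $\Pi_n=\sum_{j\le n}\pi_j$. Since $\Pi_n\to\infty$, we have $\Pi_n^{-1}\sum_{j\le n}\pi_jI(\varepsilon_j=0)\to1-p$ in probability. On the event $\{\sum\pi_jI(\xi_j\ge\eta)<\infty\}$, the same limit holds for $\Pi_n^{-1}\sum_{j\le n}\pi_jI(\varepsilon_j=0,\,\xi_j<\eta)$. By Fatou's lemma this event has probability at most $C\sqrt\eta$. Letting $\eta\to0$, we find that $\sum\PP(\xi_j|X_j^s|>Kb_j\,|\,\G)=\infty$ a.s. As $K$ is arbitrary, $\sup_j\xi_j|X_j^s|/b_j=\infty$ a.s.

For independent symmetric random vectors, L\'evy's inequality states that $\PP(\max_j\|Y_j\|>K)\le2\PP(\|\sum_jY_j\|>K)$. Apply it, given $\G$, to $Y_j=(N_j(n)X_j^s/c_n)_{n\le N}$ with the maximum norm. Let $N\to\infty$ and then $K\to\infty$. By \eqref{coef}, the event in \eqref{sym} has conditional probability at least $1/2$. Given $\G$ it is a tail event of $\{X_j^s\}$, because $N_j(n)=O(n^p)=o(c_n)$. So its probability is one.
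\end{proof}

\begin{lemma}\label{Lfirst}
If $\liminf c_n/n^p<\infty$, then for no constant $K$ and no sequence $\{x_n\}$ do we have $\limsup|\hat S(n)-x_n|/c_n\le K$ a.s.
\end{lemma}

\begin{proof}
Otherwise replace $X_1$ by an independent copy $X_1'$, and subtract. This gives $|X_1-X_1'|\lim N_1(n)/n^p\le2K\liminf c_n/n^p$ a.s. The two factors on the left are independent. The first is not a.s.\ zero, and the second is unbounded by Lemma \ref{Lfor}(i). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
By Lemma \ref{Lnec} we may assume \eqref{tail}, so Lemma \ref{Lkey} applies. If $\lambda=\infty$, then \eqref{K} fails by Theorem \ref{TC}(iii). Theorem \ref{TC}(ii) and \eqref{rec} give $\limsup|\tilde S(n)-x_n|/c_n=\infty$ along the times $n_m$.

If $\lambda<\infty$, then \eqref{K} holds. Theorem \ref{TC}(i) and $a_n\sim n^{-\theta}$ give
\begin{equation}\label{withA}
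\tilde S(n)-A_n=n^\theta W(t_n)+o(b_n)\quad\text{a.s.}
\end{equation}
Condition \eqref{K} forces $t_n/d_n^2\to0$. So $(\tilde S(n)-A_n)/b_n\to0$ in probability, and $\med\tilde S(n)=A_n+o(b_n)$. This proves the invariance principle. Since $b_n\le c_n$, the limit points are given by Theorem \ref{TB}(i).
\end{proof}

We record that
\begin{equation}\label{zero}
\sum_nH(b_n)/b_n^2<\infty\quad\Longrightarrow\quad\lambda=0.
\end{equation}
Indeed, in this case $\sum(t_n-t_{n-1})/d_n^2<\infty$. So $W(t_n)/d_n\to0$ a.s.\ by Kolmogorov's strong law, and Theorem \ref{TB} gives $\lambda=0$.

\begin{proof}[Proof of Corollary \ref{C1}]
Here $b_n=c_n$ and $\theta<1/2$, and Theorem \ref{T2} with $p=0$ applies to $S$. If \eqref{tail} fails, both sides are infinite. Assume \eqref{tail}, and put $v_n=n^{1-2\theta}H_n/(1-2\theta)$. Since $t_n\sim\bar t_n$, for every integer $A\ge2$ we have
\[
(1-A^{2\theta-1}+o(1))\frac{n^{1-2\theta}H_{\lfloor n/A\rfloor}}{1-2\theta}\le t_n\le(1+o(1))v_n.
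\]
For $n\le n_m$,
\[
n^{1-2\theta}\big(H_n-H_{\lfloor n/A\rfloor}\big)=n^{1-2\theta}\E\big(X^2I(\nu\le n<A\nu)\big)\le C_A\E\big(\nu d_\nu^2I(d_\nu\le2^m)\big).
\]
After multiplication by $4^{-m}$ the right side is summable, as $\E\nu<\infty$. So $v_n-t_n$ is negligible. Theorem \ref{TC} with $T_n=v_n$, together with Theorem \ref{TB}, gives $\lambda=\Lambda(v_n,u_n)$.

Now $u_n^2/v_n=(1-2\theta)c_n^2/(nH_n)$. On a set of indices where one of $v_n$ and $nH_n$ varies by a bounded factor, so do $n$ and $H_n$, because both are nondecreasing. Hence each dyadic block for one of these sequences meets a bounded number of blocks for the other. It follows that $\lambda\sqrt{1-2\theta}=\Lambda(nH_n,c_n)$. Taking $\theta=0$ identifies the right side as $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Necessity.} Let $\{c_n\}$ be an exact norming. In the positive case $c_n/n^p\to\infty$, by Lemma \ref{Lfirst}. So in both cases \eqref{tail} holds and $\lambda=1$. By \eqref{zero}, $\sum H(b_n)/b_n^2=\infty$. Together with \eqref{tail} this implies \eqref{dpa}. In the positive case it also implies $p\le1/2$, by Lemma \ref{Lel}(ii) with $r=2$.

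\emph{Sufficiency.} It is enough to find $\{c_n\}$ satisfying \eqref{tail} with $0<\lambda<\infty$, since $\{\lambda c_n\}$ is then exact. By Remark \ref{R1} we may assume that $\E X^2=\infty$.

Consider the positive case with $p\le1/2$. We define $c_n=b_n=D_in^p$ for $N_{i-1}<n\le N_i$ by induction, starting from $N_0=0$, $D_0=1$ and $t_0=0$. At stage $i$ put $\ell_i=\log(i+2)$ and $L=\lceil e^{2i^2}\rceil$. For large $y$ put
\[
M=\Big\lceil\frac{y^2}{i^2H(y)}\Big\rceil,\qquad D=yM^{-p}.
\]
As $y\to\infty$ we have $M\to\infty$, $MH(y)/y^2\to i^{-2}$ and $D\ge yM^{-1/2}\to\infty$. By \eqref{dpa} we can choose $y$ so that
\begin{gather*}
LM\,\PP(|X|>y)\le i^{-2},\qquad MH(y)/y^2\le2i^{-2},\qquad M>N_{i-1},\qquad D\ge2D_{i-1},\\
D^2\ge2\ell_it_{N_{i-1}},\qquad\text{and}\qquad H(x)/2\le H(x)-\mu(x)^2\le x^2/\ell_i\ \text{ for all }x\ge D.
\end{gather*}
Put $D_i=D$. Let $c_n=Dn^p$ for $n>N_{i-1}$, up to the first time $N_i$ at which $t_n\ge D^2/\ell_i$. We have $Dn^p\ge y$ for $n\ge M$, and
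\[
\sum_{n=M}^{LM}n^{-2p}\frac{H(y)}2\ge M^{1-2p}\frac{H(y)}2\log L\ge D^2.
\]
Hence $N_i\le LM$. Since $1/p\ge2$,
\[
\sum_{N_{i-1}<n\le N_i}\PP(|X|>c_n)\le LM\,\PP(|X|>y)+M\E\big((|X|/y)^{1/p}I(|X|\le y)\big)\le3i^{-2}.
\]
So \eqref{tail} holds.

The increments of $t_n$ during stage $i$ are at most $D_i^2/\ell_i$. Therefore $D_i^2/\ell_i\le t_{N_i}\le2D_i^2/\ell_i$ and $t_{N_i}\ge2t_{N_{i-1}}$. Apart from finitely many terms, the series in \eqref{Lam} lies between $\sum_i\exp(-x^2\ell_i/2)$ and $\sum_i\sum_{l\ge0}\exp(-x^22^l\ell_i/8)$. Thus $0<\lambda<\infty$.

In the negative case choose $\gamma\in(p/2,1/2)$, and take the sequence just constructed for the positive walk with parameter $\gamma$. It satisfies $c_n/n^\gamma\uparrow\infty$. Corollary \ref{C1} shows first that $0<\alpha<\infty$, and then that the constant for $\check S$ is positive and finite.
\end{proof}

In the last two proofs we use the following fact. If $\pi_n\ge0$ and $\sum\pi_n=\infty$, and if $\PP(E_n)\ge1-\eta$ for all $n$, then
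\begin{equation}\label{fatou}
\PP\Big(\sum_n\pi_nI(E_n)=\infty\Big)\ge1-\eta.
\end{equation}
It follows from Fatou's lemma applied to $\sum_{k\le n}\pi_kI(E_k^c)/\sum_{k\le n}\pi_k$.

\begin{proof}[Proof of Theorem \ref{T4}]
\emph{Step 1: a fresh step can dominate the past.} Let $f,h\ge0$ be Borel functions and let $g(x)=1+\E\min(h(X),x)$. Suppose that $\E(f(X)/g(f(X)))=\infty$. The function $x/g(x)$ increases continuously from $0$ to $\infty$. Given $\eta\in(0,1)$, define $x_n$ by $ng(x_n)=\eta x_n$, so that $x_n\ge n/\eta$. Each $\hat X_k$ has the law of $X$, and hence
\[
\PP\Big(\sum_{k<n}h(\hat X_k)>x_n\Big)\le\frac{n\E\min(h(X),x_n)}{x_n}\le\eta.
\]
For $K\ge1$ we have $\sum_n\PP(f(X)>Kx_n)\ge(\eta/K)\E(f(X)/g(f(X)))-1=\infty$. Define
\[
E_n=\Big\{\varepsilon_n=0,\ f(X_n)>Kx_n,\ \sum_{k<n}h(\hat X_k)\le x_n\Big\}.
\]
By \eqref{fatou} and the conditional Borel--Cantelli lemma, $\PP(E_n\text{ i.o.})\ge1-\eta$.

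If $I_+=\infty$, take $f(x)=x^+$, $h(x)=x^-$ and $K=2$. On $E_n$ we have $\hat S(n)\ge n/\eta$. Letting $\eta\to0$ gives $\limsup\hat S(n)/n=+\infty$ a.s. The case $I_-=\infty$ is symmetric.

\emph{Step 2: proof of (ii).} Take $f(x)=h(x)=|x|$. We have $\E(|X|/g(|X|))=\infty$. Otherwise, since $\min(|X|,x)/g(x)\le|X|/g(|X|)$ and $g(x)\to\infty$, dominated convergence would give $(g(x)-1)/g(x)\to0$, which is false. So Step 1 applies, and we take $K=2+2/\eta$.

Condition on $\F_n$ and suppose that $E_n$ occurs. Consider the event that exactly two times $k\in(n,2n]$ have $J(k)=n$, and that both have $U_k=n$. On it $\Delta_n(2n)=-1$. For large $n$ its conditional probability is at least
\[
\binom n2\Big(\frac p{2n}\Big)^2\Big(1-\frac{3p}n\Big)^n\ge c_0>0,
\]
where $c_0$ depends only on $p$. The sum $\sum_{j<n}N_j(2n)|X_j|$ has conditional mean at most $2x_n$, so it exceeds $2x_n/\eta$ with probability at most $\eta$. The sum $\sum_{j>n}N_j(2n)|X_j|$ consists of at most $n$ steps, so it exceeds $x_n$ with probability at most $ng(x_n)/x_n=\eta$.

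Let $\eta<c_0/3$. With conditional probability at least $c_0/3$, the values $\check S(n)$ and $\check S(2n)$ then have opposite signs and moduli at least $x_n\ge n/\eta$. By L\'evy's zero--one law this happens infinitely often, a.s.\ on $\{E_n\text{ i.o.}\}$. Let $\eta\to0$.

\emph{Step 3: the case $I_+<\infty$.} Then $\E X^-=\infty$, since otherwise $g_-$ is bounded and $\E|X|<\infty$. Let $V$ have the law of $X$ given $X>0$, with $V=0$ if $X\le0$ a.s. Let $\{\zeta_i\}$ and $\{V_i\}$ be i.i.d.\ copies of $X$ and of $V$, independent of each other and of $\G$. We may realize the $i$th fresh step as $\zeta_i$ if $\zeta_i\le0$, and as $V_i$ otherwise.

Let $P(n)$ be the positively reinforced walk whose $i$th fresh step is $V_i$. It is independent of $\zeta=\{\zeta_i\}$. Let $R_k=\sum_{i\le k}\zeta_i^-$, and let $F(n)\sim(1-p)n$ be the number of fresh times up to $n$. Then $R_k/k\to\infty$ a.s., and
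\begin{equation}\label{dom}
\hat S(n)\le P(n)-R_{F(n)}.
\end{equation}
Fix $L>1/(1-p)$, and define the random norming
\[
b_n=n\inf_{k\ge n/L}\frac{R_k+k}k.
\]
Almost surely $b_n/n\uparrow\infty$ and $b_n=O(R_{F(n)})$.

For $x\ge1$ let $y_i=\min(\zeta_i^-+1,x)/x\in[0,1]$, and let $\bar y=\E y_1\ge g_-(x)/(2x)$. Since $e^{-y}\le1-y/2$ on $[0,1]$, the sequence $\exp(k\bar y/2-\sum_{i\le k}y_i)$ is a supermartingale. If $b_n<x$, then $\sum_{i\le k}y_i<k/n$ for some $k\ge n/L$. For $n\ge4/\bar y$, the maximal inequality bounds the probability of this by $\exp(-n\bar y/(4L))$. Summing over $n$ gives
\[
\E\#\{n:b_n<x\}\le Cx/g_-(x).
\]
This also holds for $x<1$, because $b_n\ge1$. Since $I_+<\infty$, it follows that $\sum\PP(V>b_n\,|\,\zeta)<\infty$ a.s.

Now condition on $\zeta$. We claim that $P(n)=o(b_n)$ a.s. This is clear if $V$ is constant. Otherwise Lemma \ref{Lel}(ii) with $\gamma=1$, together with \eqref{zero} and \eqref{withA}, gives $P(n)-A_n=o(b_n)$. Here $A_n$ and $\nu$ are defined from $V$. Moreover $0\le A_n/b_n\le\E(nb_\nu I(\nu\le n)/b_n)$. The integrand is at most $\nu$ and tends to zero, so $A_n=o(b_n)$. This proves the claim, and \eqref{dom} yields $\hat S(n)/n\to-\infty$. The case $I_-<\infty$ is symmetric.
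\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By \eqref{drift}, for any integrable $Z_j$,
\begin{equation}\label{mean}
a_n\E S^Z(n)=\sum_{j\le n}\PP(\varepsilon_j=0)\,a_j\E Z_j.
\end{equation}
Suppose that $p>1/2$ and $\E|X|^{1/p}<\infty$, and let $Z_j=X_jI(|X_j|\le j^p)$. By Lemmas \ref{Lros} and \ref{Lel}(ii) with $r=2$, the martingale $M^Z$ is bounded in $L^2$. The sum in \eqref{mean} converges, because $\sum_jj^{-p}\E(|X|I(|X|>j^p))\le C\E|X|^{1/p}$. Only finitely many $Z_j$ differ from $X_j$, and each $N_j(n)/n^p$ converges. Hence $\hat S(n)/n^p$ converges a.s.

In the remaining cases put $M_n=a_n\hat S(n)$. We first note that $\sup|M_n|=\infty$ a.s. This follows from Theorem \ref{T1}(ii) with $c_n/n^p\uparrow\infty$ slowly enough. Indeed, if $\E|X|^{1/p}=\infty$, we can make \eqref{tail} fail. If $p\le1/2$, then $s_n^2\ge c\log n-C$, and we can make $\lambda=\infty$.

By symmetry it suffices to show that $E=\{\sup M_n<\infty\}$ is a null event. Suppose not, and let $\mathbb Q=\PP(\,\cdot\,|E)$. Let $d_n$ now be the least $\mathbb Q$-median of $1+\max_{k\le n}|M_k|$, and put $b_n=n^pd_n$. Then $d_n\uparrow\infty$, and $b_n=o(n)$ by \eqref{slln}.

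On $E$, only finitely many fresh times satisfy both $X_n>4b_n$ and $|M_{n-1}|\le d_n$. By the conditional Borel--Cantelli lemma, $\sum\PP(X>4b_n)I(|M_{n-1}|\le d_n)<\infty$ holds $\mathbb Q$-a.s. Applying \eqref{fatou} under $\mathbb Q$ gives $\sum\PP(X>4b_n)<\infty$. Fix $\eta\in(0,1/2)$. By Lemma \ref{Lel}(i), the variable $\nu=\min\{j:X\le\eta b_j\}$ has finite mean.

Put $Z_j'=X_jI(X_j\le\eta b_j)$ and $Z_j''=X_j-Z_j'\ge0$. Then $M=M^{Z'}+M^{Z''}$. Let $G_n=a_n\E S^{Z''}(n)$. By \eqref{mean} this sequence is nondecreasing, and
\[
G_n/d_n\le C\,\E\big(b_\nu\min(\nu,n)^{1-p}/d_n\big).
\]
Since $b_n/n\to0$, there are infinitely many $n$ with $b_j/j\le b_n/n$ for all $j\ge n$. From now on $n\to\infty$ along these values. The integrand above is then at most $\nu$ and tends to zero, so $G_n=o(d_n)$. As $\E|M_n^{Z''}|\le2G_n$, Doob's inequality gives
\begin{equation}\label{small}
d_n^{-1}\max_{k\le n}|M_k^{Z''}|\to0\quad\text{in probability.}
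\end{equation}

Let $\tau$ be the first $k$ with $M_k^{Z'}>\eta d_n$. By \eqref{small} and the definition of $E$, $\mathbb Q(\tau\le n)\to0$. We have $M_k^{Z'}=a_kS^{Z'}(k)+G_k$, where $a_k$ is decreasing and $\tilde Z_k'\le\eta b_k$. So, for large $n$,
\[
M^{Z'}_{k\wedge\tau}\le C_1\eta d_n,\qquad k\le n,
\]
with $C_1$ independent of $\eta$. The martingale $C_1\eta d_n-M^{Z'}_{k\wedge\tau}$, $k\le n$, is therefore nonnegative, with mean $C_1\eta d_n$. By the maximal inequality,
\[
\mathbb Q\Big(\min_{k\le n}M^{Z'}_{k\wedge\tau}<-d_n/2\Big)\le\frac{2C_1\eta}{\PP(E)}.
\]
Choose $\eta$ so that this is less than $1/4$. Together with \eqref{small} and $\mathbb Q(\tau\le n)\to0$, we obtain $\mathbb Q(1+\max_{k\le n}|M_k|<d_n)>1/2$ for large $n$. This contradicts the choice of $d_n$ as a median.
\end{proof}

\end{document}
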